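\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\core}{\operatorname{core}}

\title{Decomposition of $5$-regular graphs containing a perfect matching into paths of length~$5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a conjecture of Favaron, Genest, and Kouider (2010), the edges of a $(2k+1)$-regular graph with a perfect matching can always be partitioned into paths of length $2k+1$. For $k=2$, this was known under restrictions on the cycles of lengths $3$ and $4$, and for graphs that contain certain spanning Cayley graphs. We prove the case $k=2$ in full: every $5$-regular graph with a perfect matching can be decomposed into paths of length~$5$.

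\smallskip
\noindent\textbf{keywords:} Decomposition, Path, Regular graph, Perfect matching.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $P_\ell$ for the path with $\ell$ edges. A \emph{$P_\ell$-decomposition} of a graph is a partition of its edge set into copies of $P_\ell$. Kotzig~\cite{Ko57} (see also~\cite{BoFo83}) showed that the cubic graphs with a $P_3$-decomposition are exactly those with a perfect matching. Favaron, Genest, and Kouider~\cite{FaGeKo10} conjectured that a perfect matching is sufficient for every odd degree.

\begin{conjecture}[Favaron--Genest--Kouider, 2010]\label{conj}
Every $(2k+1)$-regular graph with a perfect matching has a $P_{2k+1}$-decomposition.
\end{conjecture}

Most of the work on Conjecture~\ref{conj} concerns $k=2$. In this case it was proved for graphs with no $4$-cycle in~\cite{FaGeKo10}, for graphs with no triangle by Botler, Mota, and Wakabayashi~\cite{BoMoWa15}, and, in 2024, for graphs in which no triangle meets a $4$-cycle by Chu, Fan, Hong, and Zhou~\cite{ChFaHoZh24}. Botler and Hoffmann~\cite{BoHo20} proved it for graphs with a spanning $4$-regular Cayley graph given by two commuting elements, neither of which is an involution. For general $k$, the conjecture holds when the girth is at least $2k$~\cite{BoMoOsWa17}, and when the graph contains the $k$th power of a spanning cycle~\cite{BoHo20}. Montgomery, M\"uyesser, Pokrovskiy, and Sudakov~\cite{MoMuPoSu24} obtained approximate decompositions for large degree.

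In this paper, we settle the case $k=2$. We prove that \emph{every $5$-regular graph with a perfect matching has a $P_5$-decomposition} (Theorem~\ref{thm:main}). This contains the main theorem of~\cite{BoHo20} and the other results on $5$-regular graphs listed above.

Our general strategy is that of~\cite{BoMoWa15,BoHo20}: a perfect matching and two oriented $2$-factors give a decomposition into trails, which is then improved by exchanging edges. The basic exchange reverses a cycle of a trail and swaps an end edge with another trail. It is used in those papers and goes back to Lov\'asz~\cite{Lo68}. Cyclic arrangements of bad trails also appear in~\cite{BoHo20}, where they are called A-chains. The choice of orientation in Proposition~\ref{prop:frame} is in the spirit of~\cite{FaGeKo10}, and we claim no novelty for it. The new part is the treatment of $4$-cycles that overlap triangles, with no assumption on the graph.

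\bigskip\noindent
\textbf{Notation.}
From now on, $G$ is a $5$-regular graph, and a \emph{trail} is a walk $T=v_0v_1v_2v_3v_4v_5$ with five distinct edges. Its \emph{ends} are $v_0$ and $v_5$, its \emph{outer} vertices are $v_1$ and $v_4$, and its \emph{inner} vertices are $v_2$ and $v_3$. We put $\core(T)=\{v_1,v_2,v_3,v_4\}$, and call $v_1v_0$ and $v_4v_5$ the \emph{end edges at} $v_1$ and $v_4$. A \emph{lasso} is a trail $bxyzpx$ in which $b,x,y,z,p$ are distinct. The same edges form the lasso $bxpzyx$. A set of edge-disjoint trails is \emph{reducible} if its union has a $P_5$-decomposition.

\section{Pairs of trails}\label{sec:pairs}

We begin with a standard count (see, e.g., \cite{BoHo20}).

\begin{lemma}\label{lem:ends}
In a decomposition of $G$ into trails, every vertex occurs exactly once as an end.
\end{lemma}

\begin{proof}
There are $|V(G)|/2$ trails, and hence $|V(G)|$ ends. Every vertex has odd degree, so it occurs at least once as an end.
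\end{proof}

\begin{remark}\label{rem:check}
By Lemma~\ref{lem:ends}, a trail $v_0\cdots v_5$ of such a decomposition is a path if and only if
\[
v_1\neq v_4,\qquad v_0\notin\{v_3,v_4\},\qquad v_5\notin\{v_1,v_2\}.
\]
We often replace some trails by an explicit list of trails with the same edges. When checking the inequalities above for such a list, we use two facts without mention: different edges at a vertex lead to different neighbours, and different ends are different vertices.
\end{remark}

In the next two lemmas, the trails belong to a decomposition of $G$ into trails.

\begin{lemma}\label{lem:side}
Let $L=bxyzpx$ be a lasso, and let $P=a_0a_1pc_1c_2c_3$ be another trail. Suppose that $a_1pc_1c_2c_3$ is a path, $c_2\neq x$, and $y\notin\{a_1,c_1\}$. If $c_2=b$, or if $c_1\neq b$ and $a_0\notin\{y,z\}$, then $\{L,P\}$ is reducible.
\end{lemma}

\begin{proof}
If $c_2=b$, take $a_0a_1pxbc_3$ and $bc_1pzyx$. Otherwise, take $a_0a_1pzyx$ and $bxpc_1c_2c_3$.
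\end{proof}

\begin{lemma}\label{lem:opposite}
Let $L=bxyzpx$ be a lasso, and let $N=a_0a_1zc_1c_2c_3$ be a path such that $\core(L)\cap\core(N)=\{z\}$ and $a_1\neq b$. Then $\{L,N\}$ is reducible.
\end{lemma}

\begin{proof}
The trails $bxyza_1a_0$ and $xpzc_1c_2c_3$ are paths unless $a_0=y$ or $c_3=p$. In either of these cases, $a_0\neq p$ and $c_3\neq y$, so $bxpza_1a_0$ and $xyzc_1c_2c_3$ are paths.
\end{proof}

\section{$5$-regular graphs that contain a perfect matching}\label{sec:main}

Throughout this section, $G$ has a perfect matching. The proof of Theorem~\ref{thm:main} has four steps. First, we decompose $G$ into paths and lassos, and arrange the lassos in a digraph whose components are paths and cycles. Second, we repair the lassos in consecutive pairs along this digraph (Proposition~\ref{prop:repair}). Third, we treat what remains on its odd cycles (Lemmas~\ref{lem:plain} and~\ref{lem:odd}). Finally, we remove one exceptional configuration, which contains a $K_4$ (Lemma~\ref{lem:F}).

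\subsection{Frames}

\begin{defi}
A \emph{frame} of $G$ consists of a perfect matching $M$ and permutations $g,r$ of $V(G)$ with the following properties, where $\bar v$ denotes the vertex matched to $v$.
\begin{enumerate}[(a)]
\item The five neighbours of each vertex $v$ are $\bar v$, $g(v)$, $g^{-1}(v)$, $r(v)$, $r^{-1}(v)$.
\item $r(g(v))\neq\bar v$ for every vertex $v$.
\end{enumerate}
\end{defi}

\begin{proposition}\label{prop:frame}
$G$ has a frame.
\end{proposition}

\begin{proof}
Let $M$ be a perfect matching. At each vertex $w$, split the four edges of $G-M$ into two pairs, in such a way that $wv$ and $w\bar v$ form a pair whenever both are edges of $G-M$. Following the pairs decomposes $G-M$ into closed walks. Orient each of them cyclically, so that every pair has one entering and one leaving arc.

Every vertex now has in-degree and out-degree $2$. Split each vertex into an in-copy and an out-copy, and colour the resulting even cycles alternately green and red. Then every vertex has one entering and one leaving arc of each colour. Let $g$ follow the green arcs forwards, and let $r$ follow the red arcs \emph{backwards}. Property~(a) is clear. If $w=g(v)$ and $r(w)=\bar v$, then both $vw$ and $\bar vw$ enter $w$, although they form a pair. This proves~(b).
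\end{proof}

A frame gives a decomposition $\D$ of $G$ into the trails
\[
r(g(v)),\ g(v),\ v,\ \bar v,\ g(\bar v),\ r(g(\bar v))\qquad (v\bar v\in M).
\]
Every vertex $v$ lies in exactly two cores. It is inner in one trail, denoted by $I(v)$, and outer in another, denoted by $O(v)$. The end edge of $O(v)$ at $v$ leads to $r(v)$.

By~(b), each trail of $\D$ is a path or a lasso. We write a lasso $L\in\D$ as
\[
L=bxyzpx,\qquad z=\bar y,\quad x=g(y),\quad p=g(z),\quad r(p)=x,\quad b=r(x).
\]
For a lasso $L^*$ we use the same letters with a star. We call $x$ the \emph{head} and $p$ the \emph{entry} of $L$. A vertex $v$ is an entry if and only if $r(v)$ is outer in $O(v)$. Since each vertex is outer in just one trail, a head is never an entry.

If $g(\bar x)=y$, we call $I(x)$ the \emph{host} of $L$, and write it as
\[
R=usxtyw,\qquad t=\bar x,\quad s=g(x),\quad u=r(s),\quad w=r(y).
\]
In this case, \emph{$x$ and $y$ lie in no core other than those of $L$ and $R$}.

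\begin{defi}
The \emph{type} and the \emph{gate} of a lasso $L\in\D$ are as follows.
\begin{center}
\begin{tabular}{cll}
Type & Condition & Gate\\ \hline
A & no host, and $r(y)\neq p$ & $y$\\
B & no host, $r(y)=p$, and $g(\bar p)\neq z$ & $z$\\
C & no host, $r(y)=p$, and $g(\bar p)=z$ & none\\
D & has a host, and is not of type E or F & $t$\\
E & has a host, and $u=y$ & $z$\\
F & has a host, and $s=z=r(t)$ & none
\end{tabular}
\end{center}
Types E and F are disjoint, because $r(z)\neq y$.
\end{defi}

\begin{lemma}\label{lem:hosts}
Let $L\in\D$ be a lasso.
\begin{enumerate}[(a)]
\item We have $x\in\core(O(y))$ if and only if $L$ has a host, and $p\in\core(O(z))$ if and only if $g(\bar p)=z$.
\item Suppose that $L$ has a host $R$ that is a lasso. Then one of the following holds.
\begin{enumerate}[(i)]
\item $L$ is of type E, $s\neq z$, and $R$ has entry $s$ and head $y$. Moreover, $R$ is of type A with gate $t$, or $R$ is of type B with gate $x$ and $r(t)=s$.
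\item $L$ is of type D, $w=s$, and $R$ is of type A with entry $y$ and gate $x$.
\end{enumerate}
In particular, a lasso of type C, D, E, or F is not a host.
\item If the host of $L$ is also the host of $L^*\neq L$, then $x^*=t$, $t^*=x$, and $y^*=s$. One of $L,L^*$ is of type D, and the other is of type D or E.
\item Different lassos have different gates, and the gate of $L$ is not $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertex $x$ is outer in $L\neq O(y)$. Hence $x\in\core(O(y))$ if and only if $O(y)=I(x)$, that is, $y\in\{g(x),g(\bar x)\}$. We have $y\neq g(x)$, since $x=g(y)$. The argument for $p$ and $z$ is the same.

(b) We have $u=y$ or $w=s$. In both cases $sy\notin M$, so $s\neq z$. Equivalently, $g(\bar s)\neq x$. If $u=y$, then $R$ has head $y$ and entry $s$, and $t,x$ play the roles of $y,z$. It has no host because $g(\bar y)=p\neq t$, and it is not of type C because $g(\bar s)\neq x$. If $w=s$, then $R$ has head $s$ and entry $y$, and $x,t$ play the roles of $y,z$. It is of type A because $g(\bar s)\neq x$ and $r(x)\neq y$.

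(c) The head of $L^*$ is an inner vertex of $R$ other than $x$. This gives the three equalities, and also $g(s)=t$. If $L$ were of type F, we would have $g(s)=g(z)=p\neq t$. By symmetry, $L^*$ is not of type F. If both were of type E, we would have $r(s)=y$ and $r(y)=s$, which is impossible.

(d) The gate of a lasso is inner in that lasso or, for type D, in its host. Two lassos of type D with the same host have different gates by~(c). A lasso of type D and its host have different gates by~(b). Finally, $p\notin\{y,z\}$, and $p\neq t$ for type D.
\end{proof}

If $L$ is of type C, we write
\[
Z=I(p)=a_0apczc',\qquad c=\bar p,\quad a=g(p),\quad a_0=r(a),\quad c'=r(z).
\]
The vertices $x,y,z,a,c$ are the five neighbours of $p$. From now on, we fix a frame for which $\D$ has as few lassos as possible.

\begin{lemma}\label{lem:minimal}
If $L$ is of type C, then $a_0\neq z$.
\end{lemma}

\begin{proof}
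Suppose that $a_0=z$. Then $Z$ is a lasso, and both $p$ and $z$ are adjacent to $y$, $c$, and $a$. Replace the edges $yz,cp$ of $M$ by $yp,cz$, and redefine
\[
g(c)=p,\quad g(p)=z,\quad g(z)=a,\quad r(y)=z,\quad r(a)=p.
\]
Property~(a) of a frame is preserved. The trails $L$ and $Z$ are replaced by the path $bxypzc'$ and the lasso $xpczap$. The only other change is that the end edge $yp$ of $O(y)$ becomes $yz$. Here $z\notin\core(O(y))$, because $z$ lies only in the cores of $L$ and $Z$. Thus we obtain a frame with fewer lassos, a contradiction.
\end{proof}

We call $L'$ the \emph{successor} of $L$, and $L$ the \emph{predecessor} of $L'$, if the gate of $L$ is the entry of $L'$. By Lemma~\ref{lem:hosts}(d), this defines a digraph on the lassos whose components are directed paths (possibly single vertices) and directed cycles of length at least~$2$.

\begin{remark}\label{rem:isolated}
In Lemma~\ref{lem:hosts}(b)(ii), the host $R$ has no successor, since $x$ is a head. It has no predecessor either, since $y$ is inner in $L$, which is not a host and whose gate is not $y$. Also, a lasso of type D that shares its host with another lasso has no successor, since its gate is a head.
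\end{remark}

\subsection{Active and passive lassos}

We declare each lasso \emph{active}, \emph{passive}, or \emph{reserved}. Along each path and each even cycle of the digraph, the lassos are alternately active and passive, and the first lasso of a path is active. An odd cycle is \emph{plain} if all its lassos are of type A. All lassos of a plain cycle are reserved.

On every other odd cycle we \emph{mark} one lasso $L$, with successor $L'$. We use the first of the following rules that some lasso of the cycle satisfies.
\begin{enumerate}[(R1)]
\item $L$ is of type D, and $w\notin\core(L')$.
\item $L$ is of type B or E, $L'$ is not of type E, and $x\notin\core(L')$.
\item $L$ is of type D.
\item $L$ is of type B or E.
\end{enumerate}
Under (R2) and (R3) we reserve $L$, and under (R1) and (R4) we reserve $L'$. The other lassos of the cycle are alternately active and passive, starting with the successor of the reserved one. If the marked lasso is of type D, we \emph{set aside} its host. By Remark~\ref{rem:isolated}, this trail is the host of no other lasso, and it lies on no cycle.

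Note that a lasso is passive if and only if it has an active predecessor.

\begin{lemma}\label{lem:C}
If $L$ is an active lasso of type C, then $Z$ is not a lasso, and every lasso with host $Z$ is passive.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a lasso. By Lemma~\ref{lem:minimal}, it has entry $z$ and head $a$, and $p$ plays the role of $y$. Since $a\neq y$, we have $g(\bar a)\neq p$. Also $r(p)\neq z$. Hence $Z$ is of type A with gate $p$. Its entry $z$ is not a gate, since $L$ has no gate and is not a host. Thus $Z$ is active and $L$ is passive, a contradiction.

Now let $Z$ be the host of $L^*$. As $p$ is not a head, we have $x^*=c$, $t^*=p$, and $s^*=z$. Since $Z$ is not a lasso and $r(p)\neq z$, the lasso $L^*$ is of type D, and its successor is $L$. The lasso $L$ ends a path of the digraph and is active, so $L^*$ is passive.
\end{proof}

\begin{proposition}\label{prop:repair}
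The construction below gives a decomposition of $G$ into trails in which every trail is a path, except possibly the reserved lassos, the hosts set aside, and the active lassos of type F.
\end{proposition}

\begin{proof}
\textbf{Step 1: groups.} Each active lasso $L$ of type E, with host $R$, gives one of the following \emph{groups} of trails.
\begin{itemize}
\item[E1:] $\{L,R\}$, if $R$ is active and of type B.
\item[E2:] $\{L,R,L^*\}$, if $R$ is also the host of an active lasso $L^*\neq L$.
\item[E3:] $\{L\}$, otherwise.
\end{itemize}
The first two cases exclude each other, since they require $r(t)=s$ and $g(s)=t$, respectively. In case E3, we first replace $L$ and $R$ by
\[
wyxpzy\ \text{ and }\ bxtysx\quad\text{if }w\neq p,\qquad\quad
bxypzy\ \text{ and }\ pxtysx\quad\text{if }w=p.
\]
The second trail is a lasso with the same core as $R$. It takes the place of $R$, and inherits its entry, type, status, and successor. We say that $R$ has been \emph{turned}. Its head is now $x$, and the roles of $y,z,p$ are played by $t,y,s$. A turned lasso of type B is not active.

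The remaining groups are as follows.
\begin{itemize}
\item[DD:] Two active lassos of type D with a common host, and this host.
\item[D:] An active lasso of type D that is not yet in a group, and its host.
\item[C:] An active lasso $L$ of type C, and $Z$. If another active lasso $L^*$ of type C has the same $Z$, so that $p^*=c$ and $z^*=a$, then only $L$ is grouped with $Z$. We call $L^*$ \emph{exceptional} and treat it as a lasso of type B.
\item[A, B:] A single active lasso of type A or B that is not yet in a group and is not set aside.
\end{itemize}
By Lemmas~\ref{lem:hosts} and~\ref{lem:C} and Remark~\ref{rem:isolated}, the groups are disjoint. They contain no passive or reserved lasso and no host set aside.

\smallskip\noindent
\textbf{Step 2: trades.} A \emph{trade at $v$} is made by the group that contains $I(v)$. The group hands an edge $vv'$ to $O(v)$, and takes the end edge of $O(v)$ at $v$, which we denote by $vv^+$. The edge $vv'$ becomes the new end edge of $O(v)$. The edges handed over are listed in Table~\ref{tab}, with $v$ as the first letter. Groups C make no trade. There is at most one trade at each vertex, so we can make all trades simultaneously.

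\begin{table}[ht]
\centering
\begin{tabular}{llll}
Group & Hands over & Case & New trails\\ \hline
A & $yx$ & & $bxpzyy^+$\\
B & $yx,\ zp$ & & $bxpyzz^+$\\ \hline
D & $tx$ & $w\neq p,\ t^+\neq s$ & $bxpzyw,\quad usxytt^+$\\
 & & $w\neq p,\ t^+=s$ & $sxpzyw,\quad ustyxb$\\
 & & $w=p,\ z\notin\{s,u\}$ & $usxyzp,\quad bxpytt^+$\\
 & & $w=p,\ z=u$ & $t^+tyxpz,\quad bxszyp$\\
 & & $w=p,\ z=s$ & $t^+tyxzp,\quad uzypxb$\\ \hline
DD & nothing & & $bxpzyt,\quad wyxtsu,\quad b^*tp^*z^*sx$\\ \hline
E1 & $zy,\ tx$ & & $z^+zpxys,\quad bxstyw$\\
E2 & $zy$ & & $z^+zpxyt,\quad bxtsyw,\quad b^*tp^*z^*sx$\\
E3 & $zy$ & $w\neq p$ & $wyxpzz^+$\\
 & & $w=p$ & $bxypzz^+$\\ \hline
\end{tabular}
\caption{Trades and new trails. The letters $b$ and $u$ denote the ends after the trades.}
\label{tab}
\end{table}

We record three properties of the trades.
\begin{enumerate}[(T1)]
\item \emph{We have $v'\in\core(I(v))\setminus\core(O(v))$, except that an exceptional lasso hands $ac$ to $Z$.} For groups A and B, this follows from Lemma~\ref{lem:hosts}(a) if the lasso is not turned. In all other cases, the edge handed over is $tx$ or $zy$ for some lasso $L$ with host $R$. The receiving trail is neither $L$ nor $R$, so its core avoids $x$ and $y$.

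\item \emph{We have $v^+=r(v)$, unless $v$ is the entry of a turned lasso. In that case, $v^+$ lies in no core of the trading group.} Indeed, $v^+$ is then the new head of the turned lasso. It lies only in the cores of this lasso and of the lasso of type E that it hosts, and neither belongs to the group of $I(v)$. In a group E3 and in its turned host, no trade is made at $x$ or $y$.

\item \emph{There is a trade at the entry of a lasso if and only if this lasso is passive.} Indeed, every active lasso with a successor trades at its gate. The only trades at vertices other than gates of active lassos are at $y$ in a group B, at $t$ in a group E1, and at $a$ for an exceptional lasso. None of these vertices is an entry: $r(y)=p$ is outer in $L\neq O(y)$; $r(t)=s$ is outer in $R\neq O(t)$; and $O(a)=Z$ is not a lasso.
\end{enumerate}
By (T1) and (T3), every passive lasso becomes a path. A path outside the groups remains a path, and any other lasso outside the groups remains a lasso.

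\smallskip\noindent
\textbf{Step 3: new trails.} For each group other than C, Table~\ref{tab} partitions its edges after the trades into trails. Here we use that a group B takes the edge $yp$, and that a group E1 takes the edge $ts$. In the groups D, DD, E1, E2, and E3, there is no trade at $x$ or $y$, so $w=r(y)$.

By Remark~\ref{rem:check}, the listed trails are paths because of the following facts, which come from (T1), (T2), and the definition of the types.
\begin{itemize}
\item In every group, $b\notin\core(L)$, and likewise for $L^*$.
\item In a group A, $y^+\neq p$.
\item In the groups B, E1, E2, and E3, $z^+\neq x$, since $r(z)\neq r(p)=x$.
\item In a group D, $u\notin\{t,y\}$, and we do not have $s=z=t^+$.
\item In a group DD, $u\neq y$ and $w\neq s$.
\end{itemize}

Finally, consider a group C, formed by $L$ and $Z=a_0apczc'$. There is no trade at $z$, so $apczc'$ is a path by Lemma~\ref{lem:C}. By Lemma~\ref{lem:minimal} and (T1), we still have $a_0\neq z$ and $b\notin\core(L)$. If $b\neq c$ and $a_0\neq y$, then Lemma~\ref{lem:side} applies. If $b=c$, take the paths $a_0apzcx$ and $c'zyxpc$. If $b\neq c$ and $a_0=y$, take the paths $bxpczy$ and $c'zpayx$.
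\end{proof}

\subsection{Odd cycles}

We now work in the decomposition given by Proposition~\ref{prop:repair}. A turned lasso is written in its new form. Recall that its head, and the vertex opposite to the head on its $4$-cycle, lie in only one other core, which belongs to a lasso of type E.

\begin{lemma}\label{lem:plain}
The set of lassos of a plain cycle is reducible.
\end{lemma}

\begin{proof}
Write the lassos as $L_i=b_ix_ip_{i+1}z_ip_ix_i$, with indices modulo an odd $m\geq3$. The vertex $p_i$ lies only in the cores of $L_{i-1}$ and $L_i$, and $x_i,z_i,x_{i+1},z_{i+1}$ are distinct neighbours of $p_{i+1}$. Hence $\core(L_i)\cap\core(L_{i+1})=\{p_{i+1}\}$. The heads $x_i$ are distinct, and so are the vertices $z_i$. These properties are preserved if we reverse the cyclic order, traversing each $4$-cycle in the other direction.

Fix $i$, and form the pairs $(L_{i+1},L_{i+2}),\dots,(L_{i-2},L_{i-1})$. In each pair $(L_j,L_{j+1})$, swap the edges $p_{j+1}x_j$ and $p_{j+1}x_{j+1}$. All these lassos become paths, and $L_{i+1}$ becomes $b_{i+1}x_{i+1}p_{i+1}z_{i+1}p_{i+2}x_{i+2}$. Apply Lemma~\ref{lem:side} to this path and the lasso $b_ix_ip_iz_ip_{i+1}x_i$. We are done if $b_i=p_{i+2}$, or if $b_i\neq z_{i+1}$ and $b_{i+1}\notin\{p_i,z_i\}$. By reversing the cyclic order, we are also done if $b_{i+1}=p_i$.

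We may therefore assume that, for every $i$,
\[
b_i=z_{i+1}\quad\text{or}\quad b_{i+1}=z_i.
\]
Since $z_{i-1}\neq z_{i+1}$, each $b_i$ accounts for at most one of these $m$ conditions. Thus each $b_i$ accounts for exactly one, and each condition holds in exactly one way. After reversing the order if necessary, we have $b_i=z_{i+1}$ for all $i$. Now the trails $b_ix_ip_iz_{i-1}p_{i-1}x_{i-2}$ are paths, and they partition the edges of the lassos.
\end{proof}

\begin{lemma}\label{lem:odd}
Consider an odd cycle that is not plain, with marked lasso $L$. Its reserved lasso belongs to a reducible set of trails, which contains the host of $L$ if $L$ is of type D. These sets are disjoint for different cycles.
\end{lemma}

\begin{proof}
Let $v$ be the gate of $L$, let $L'=dheovh$ be the successor of $L$, and let $L''$ be the successor of $L'$. Since the cycle has length at least $3$, we have $L''\neq L$. We begin with four observations, which hold for every lasso of the cycle in place of $L$.
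\begin{enumerate}[(O1)]
\item \emph{$p\notin\core(L')$.} Otherwise $L'=I(p)$. The predecessor of $L$ has gate $p$, so it is $L'$ or a lasso of type D with host $L'$. The first case gives a cycle of length $2$, and the second contradicts Remark~\ref{rem:isolated}.

\item \emph{If $L$ is of type B or E, then $y\notin\core(L')$.} Otherwise $y$ is an outer vertex of $L'$ in $\D$, that is, $y\in\{z,r(z)\}$. This is false.

\item \emph{If $L$ is of type D or E, then $x,y\notin\core(L')$.} Indeed, $L'$ is not the host $R$, by Lemma~\ref{lem:hosts}(b).

\item \emph{If $L$ is of type D, then $h\neq s$.} If $L'$ is not turned, then $h$ and $s$ are outer in different trails of $\D$. If $L'$ is turned, then $h\notin\core(R)$, since $R$ is neither $L'$ nor a lasso of type E.
\end{enumerate}
By (O3), if neither (R1) nor (R2) applies, then either all lassos of the cycle are of type E, or none is.

\smallskip\noindent
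\textbf{Rule (R1).} Here $v=t$, the lasso $L$ was passive, and $L'$ is reserved. We apply Lemma~\ref{lem:side} to $L'$ and $R=wytxsu$. By (T1), $u\notin\{t,y\}$, so $ytxsu$ is a path. We have $s\neq h$ by (O4), $e\notin\{x,y\}$ by (O3), and $w\notin\{e,o\}$ by the rule. The group of the predecessor of $L$ took the edge $px$, so $x$ is an end of one of its trails. Hence $d\neq x$. Thus $\{L',R\}$ is reducible.

\smallskip\noindent
\textbf{Rules (R2) and (R3).} Here $L$ is reserved, and $L'$ was active and of type A, B, or D. As (R1) does not apply, (O1) shows that every lasso of type D on the cycle has $w\neq p$. Such a lasso also has $t^+\neq s$, by (T2) and because $t$ is an entry. Hence the first, second, or third line of Table~\ref{tab} was used for $L'$. It produced a path
\[
N=dhvc_1c_2c_3,\qquad\{c_1,c_2\}=\{e,o\}.
\]
Moreover, $c_3\in\core(L'')$. For types A and B, the vertex $c_3$ is the head of $L''$. For type D, this holds because (R1) does not apply.

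The group of $L'$ handed over an edge $fh$. Here either $f$ is the gate of $L'$, and hence an entry, or $L'$ is of type B and $r(f)=v$. Thus $h$ is an end of $O(f)$, or of a trail of the group of $O(f)$.

Under (R2), we have $v=z$. By (O1), (O2), and the rule, $\core(L)\cap\core(N)=\{z\}$. If $b=h$, then Lemma~\ref{lem:ends} and (T3) give $f=x$. This is impossible, because $x$ is not an entry and $r(x)\neq z$ in a frame. Thus $\{L,N\}$ is reducible by Lemma~\ref{lem:opposite}.

Under (R3), we have $v=t$, and $u\notin\{t,y\}$ by (T1). If $u=h$, then Lemma~\ref{lem:ends} gives $f=s$, since there is no trade at $y$. This is impossible, because $s$ is not an entry and $r(s)\neq t$ in a frame. Hence $u\neq h$. Also $c_3\neq y$, since $L''\notin\{L,R\}$. Together with (O3) and (O4), this shows that $L\cup R\cup N$ decomposes into the path $bxpzyw$ and the paths
\[
usxthd\ \text{ and }\ xytc_1c_2c_3\quad\text{if }d\neq s,\qquad\quad
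ushtyx\ \text{ and }\ sxtc_1c_2c_3\quad\text{if }d=s.
\]

\smallskip\noindent
\textbf{Rule (R4).} Here $v=z$, the lasso $L'$ is reserved, and $L$ has become a path $P=qpzyxb$. The edge $pq$ came from the predecessor $L^-$ of $L$, and $L^-\neq L'$. By (O1) and (O2), we have $e\notin\{p,y\}$. Hence Lemma~\ref{lem:side} applies to $L'$ and $P$ provided that
\begin{equation}\label{eq:R4}
x\neq h,\qquad q\notin\{e,o\},\qquad d\neq y.
\end{equation}

Suppose first that all lassos of the cycle are of type E. Then $x\neq h$ by (O3). The vertex $q$ lies only in the cores of $L^-$ and its host, so $q\notin\{e,o\}$. By (T1), either $d=r(h)$, or $d$ lies in the core of $I(h)$, which is the host of $L'$. In the first case $d\neq y$, since $r(s)=y$ and the vertices $s$ and $h$ are outer in different trails of $\D$. In the second case $d\neq y$, since the host of $L'$ is neither $L$ nor $R$, by Lemma~\ref{lem:hosts}(b) and~(c). Thus \eqref{eq:R4} holds.

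Otherwise, all lassos of the cycle are of type A or B. As (R2) does not apply, the head of each lasso of type B lies in the core of its successor. In particular, $x\in\core(L')$. Since $x$ is a head, it is not the gate of $L'$. It follows that $L'$ is not turned, and so $x\in\{e,o\}$. If $L'$ were of type B, we would have $x=e$ and $r(x)=z$, which is impossible in a frame. Hence $L'$ is of type A and $x=o$. The same conclusion holds for every lasso of type B on the cycle.

Now $x\neq h$, and $q\neq o$ because $P$ is a path. Suppose that $q=e$, so that $q$ is the entry of $L''$. If $L^-$ is of type A, then $q$ is a head, a contradiction. If $L^-$ is of type B, then its head is the vertex $z$ of its successor $L$, by the previous paragraph. This is also a contradiction, since $z$ is the entry of $L'$. Hence $q\neq e$. If $d\neq y$, then \eqref{eq:R4} holds. If $d=y$, then $P\cup L'$ decomposes into the paths $qpzxyh$ and $bxehzy$.

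\smallskip
In each case, we used only lassos of the cycle, trails that came from them or from their groups, and the host set aside. So the sets for different cycles are disjoint.
\end{proof}

\subsection{Lassos of type F}

Let $L$ be an active lasso of type F. Then $\{x,y,z,t\}$ induces a $K_4$, and
\[
L=bxyzpx,\qquad R=uzxtyw.
\]
The host $R$ is a path, and it is the host of no other lasso. The vertex $t$ is not an entry, because $r(t)=z$ is outer in $R\neq O(t)$, and $x$ is not an entry either. Hence $R$ is not the trail $Z$ of a lasso of type C. Therefore $L$ and $R$ belong to no group, and there was no trade at $x$, $y$, $z$, or $p$. Neither trail is used in Lemmas~\ref{lem:plain} and~\ref{lem:odd}.

Thus Proposition~\ref{prop:repair} and these two lemmas give a decomposition in which every trail is a path, except for the active lassos of type F. These lassos and their hosts are as in $\D$. The next lemma removes them one at a time.

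\begin{lemma}\label{lem:F}
Consider a decomposition of $G$ into paths of length $5$ and some lassos of type F of $\D$, in which the hosts of these lassos also appear unchanged. If $L$ is one of these lassos, then there is a decomposition of the same kind whose lassos are the remaining ones.
\end{lemma}

\begin{proof}
Let $P\neq L$ be the other trail with $p$ in its core, and let $W$ be the trail that contains $tz$. Possibly $P=W$. Both $L$ and $R$ pass through each of $x,y,z$, and they contain all five edges at $x$. Hence no other trail contains $x$, no other trail has $y$ or $z$ in its core, and $W$ ends with the edge $tz$. Also $py\notin E(P)$, because the only edge at $y$ outside $L\cup R$ leads to $r^{-1}(y)\neq p$.

Let $L^*$ be another lasso of the decomposition, with host $R^*$. The vertices $x^*,y^*,z^*$ lie only in the cores of $L^*$ and $R^*$. Moreover, $\{p,t\}\cap\{p^*,t^*\}=\emptyset$, since $p,p^*$ are distinct entries and $t,t^*$ are distinct vertices that are not entries. Thus neither $P$ nor $W$ is $L^*$ or $R^*$. In particular, $P$ and $W$ are paths, and it suffices to show that $\{L,R,P,W\}$ is reducible.

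If $p$ is outer in $P$, swap $px$ with the end edge of $P$ at $p$. Both trails become paths. So we may assume that $P=a_0a_1pc_1c_2c_3$.

The configuration has a symmetry. We may replace the end edge $tz$ of $W$ by $tx$, and replace $L$ and $R$ by $uzyxpz$ and $bxztyw$. This interchanges the roles of $(x,b)$ and $(z,u)$, and does not affect $a_1$ or $c_1$. Since $b\neq u$, we may assume that $c_1\neq b$. Lemma~\ref{lem:side} then applies to $L$ and $P$ unless $a_0\in\{y,z\}$.

If $a_0=z$, then $a_1=t$, and $L\cup R\cup P$ decomposes into the paths
\[
c_3c_2c_1pxz,\qquad uzptyx,\qquad bxtzyw.
\]
If $a_0=y$ and $w\neq p$, it decomposes into the paths
\[
c_3c_2c_1pxy,\qquad xzpa_1yw,\qquad bxtyzu.
\]
Finally, let $a_0=y$ and $w=p$. We no longer need $c_1\neq b$, so by the symmetry we may assume instead that $a_1\neq b$. Then $L\cup R\cup P$ decomposes into the paths
\[
c_3c_2c_1pyx,\qquad ya_1pzxb,\qquad uzytxp.\qedhere
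\]
\end{proof}

Applying Lemma~\ref{lem:F} until no lasso remains, we obtain our main result.

\begin{theorem}\label{thm:main}
Every $5$-regular graph with a perfect matching has a $P_5$-decomposition.
\end{theorem}

\section{Conclusion and future works}

We proved Conjecture~\ref{conj} for $k=2$. The complement of a spanning $4$-regular subgraph of a $5$-regular graph is a perfect matching. Hence Theorem~\ref{thm:main} covers all $5$-regular graphs that contain a spanning $4$-regular Cayley graph or Schreier coset graph, which are the extensions proposed for this degree in~\cite{BoHo20}. The proof is constructive, since the minimality of the frame is used only through the explicit modification in Lemma~\ref{lem:minimal}. The middle edges of the resulting paths need not form a matching.

Our argument does not settle Conjecture~\ref{conj} for any $k\geq3$. It relies on two features of degree $5$: every vertex lies in only two cores, and a frame leaves only one shape of bad trail. For $k=3$, every vertex lies in three cores, and trails may contain cycles of lengths $3$ to $6$. Graphs of degree $7$ and girth $5$, which lie just below the girth bound of~\cite{BoMoOsWa17}, are a natural next case.

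\end{document}
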